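\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Semigroups of Linear Order Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the semigroups that can be represented in $(LO,+)$, the class of linear orders under the ordered sum. Ervin and Paul recently did this for commutative semigroups. We remove the commutativity hypothesis and place no restriction on cardinality. We prove:
\begin{itemize}
\item[i.] A semigroup is representable in $(LO,+)$ if and only if it embeds in an equidivisible archimedean monoid that contains no copy of $(\R_{>0},+)$.
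\item[ii.] Every additive subsemigroup of an ordinal algebra with fewer than $2^{\aleph_0}$ elements is representable. Hence every universal law for finite sums of linear orders holds in every ordinal algebra.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For linear orders $A$ and $B$, the \textit{ordered sum} $A+B$ consists of $A$ followed by $B$. A semigroup $S$ is \textit{representable} in $(LO,+)$ if there is a map $\iota:S\to LO$ such that $\iota(ab)\cong\iota(a)+\iota(b)$ for all $a,b$, and $\iota(a)\not\cong\iota(b)$ whenever $a\neq b$. To ask which semigroups are representable is to ask which systems of additive equations and inequations can be solved in order types.

The classical restrictions go back to Lindenbaum and Tarski \cite{LT,Tarski}. For instance, $A+X+B\cong X$ implies $A+X\cong X\cong X+B$. Ervin and Paul recently found new ones, and settled the commutative case of the question.

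\begin{theorem}\label{EPthm}
(Ervin--Paul; \cite[Theorem 1.9]{EP}) A commutative semigroup is representable if and only if it embeds in a disjoint union $\bigcup_{x\in X}S_x$ of semigroups, where $X$ is a linear order, each $S_x$ is trivial or the positive cone of a proper subgroup of $(\R,+)$, and $st=ts=t$ whenever $s\in S_x$, $t\in S_y$ and $x<y$.
\end{theorem}

The semigroups in this theorem are totally ordered by divisibility. General semigroups of order types are not, and they include all free semigroups. We show that they are nevertheless governed by three conditions.

\begin{definition}
Let $M$ be a monoid.
\begin{itemize}
\item[i.] $M$ is \textit{equidivisible} \cite{MS} if whenever $ab=cd$ there is $t\in M$ such that either $a=ct$ and $d=tb$, or $c=at$ and $b=td$.
\item[ii.] $M$ is \textit{archimedean} if $ax=x$ whenever $x\in a^nM$ for all $n$, and $xa=x$ whenever $x\in Ma^n$ for all $n$.
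\item[iii.] $M$ is \textit{strict} if no subsemigroup of $M$ is isomorphic to $(\R_{>0},+)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
A semigroup is representable in $(LO,+)$ if and only if it embeds in a strict, equidivisible, archimedean monoid.
\end{theorem}

Like Theorem \ref{EPthm}, this is an embedding criterion. For equidivisible monoids it is intrinsic.

\begin{corollary}\label{intrinsic}
An equidivisible monoid is representable if and only if it is archimedean and strict.
\end{corollary}

No condition in Theorem \ref{main} can be dropped. The semilattice $\{0,1\}^2$ fails only equidivisibility, the non-negative cone of the lexicographically ordered group $\mathbb{Z}^2$ fails only the archimedean condition, and $\R_{\geq0}$ fails only strictness. None of them is representable, by Theorem \ref{EPthm}.

The semigroups of Theorem \ref{EPthm}, with an identity adjoined, satisfy all three conditions. So Theorem \ref{main} contains the construction half of that theorem. We use the other half only to see that $\R_{>0}$ is not representable.

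\subsection{Ordinal algebras}

Tarski's ordinal algebras \cite{Tarski} axiomatize finite and $\omega$-indexed ordered sums. Theorem \ref{main} shows that, for universal statements about finite sums, nothing is lost by considering only linear orders.

\begin{theorem}\label{transfer}
Every subsemigroup of cardinality less than $2^{\aleph_0}$ of an equidivisible archimedean monoid is representable. This applies to the additive monoid of any ordinal algebra. Hence every universal sentence in the language $\{+\}$ that holds of order types holds in every ordinal algebra.
\end{theorem}

Tarski asked \cite[p.~43]{Tarski} whether elements $a,b$ of an ordinal algebra must commute if some finite sum of $a$'s and $b$'s that begins with $a$ and ends with $b$ equals one that begins with $b$ and ends with $a$. Ervin and Paul proved that the answer is yes in $LO$ \cite[Theorem 7.6]{EP}. By Theorem \ref{transfer}, it is yes in every ordinal algebra. They have announced this particular consequence \cite{EP2}, by a generalization of their proof, and we claim no priority for it.

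\subsection{Method and related work}

Given a monoid $M$, we build linear orders whose intervals are labeled by elements of $M$, in such a way that the label of an interval determines it up to isomorphism. We then color every cut by its local isomorphism type and forget the labels. The main task is to show that the colors still determine the labels.

Several ingredients have precedents. The ordering of factorizations by transitions comes from Almeida, Costa, Costa and Zeitoun \cite{ACCZ}. They, and by other methods van Gool and Steinberg \cite{GS}, represented the elements of free pro-aperiodic monoids by labeled linear orders. Our labeled orders are ordered analogues of Dobbertin's measured Boolean algebras \cite{Dob}, and we build them in the manner of constructible models. The prototype of our rigidity theorem is \cite[Theorem 13.2]{EP}, which treats $\R$ colored by the cosets of a proper subgroup. We also adapt H\"older's argument for archimedean ordered groups and the ratio construction of Haar measure.

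\subsection{Organization of the paper}

Section \ref{basic} collects basic arithmetic. In Section \ref{idem} we enlarge $M$ by adjoining idempotents. These carry the construction of the labeled orders, given in Section \ref{homog}, through its limit stages. Section \ref{rigid} proves the rigidity theorem. The results stated above are deduced in Section \ref{final}.

\section{Notation and basic arithmetic}\label{basic}

Through Section \ref{rigid}, $M$ is an equidivisible archimedean monoid. We call $a$ a \textit{prefix} of $b$ if $b\in aM$, a \textit{suffix} if $b\in Ma$, and a \textit{factor} if $b\in MaM$. Two elements are \textit{prefix-comparable} if one is a prefix of the other. By equidivisibility, any two prefixes of an element are prefix-comparable. The \textit{dual} of a statement is obtained by reversing all products. Our hypotheses are self-dual, and we use duals freely.

The following facts are classical for order types; see \cite[Section 4]{EP}.

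\begin{lemma}\label{L}
\phantom{.}
\begin{itemize}
\item[i.] If $axb=x$, then $ax=x=xb$. In particular, $ab=1$ implies $a=b=1$, and if $a$ is a prefix of $b$ and $b$ is a suffix of $a$, then $a=b$.
\item[ii.] If $ab$ is a factor of $cd$, then $a$ is a factor of $c$ or $b$ is a factor of $d$.
\item[iii.] If $v^{n+1}$ is a factor of $v^n$, then $v^2=v$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i.): We have $x=a^nxb^n$ for all $n$, and $M$ is archimedean.

For (ii.): Apply equidivisibility to $(pa)(bq)=cd$.

For (iii.): If $v^n=pv^{n+1}q$, then (i.) gives $pv^n=v^n=v^nq$, so $v^n=v^{n+1}$. For $n\leq 1$ we are done. Otherwise $(v^2)^n=v^n$, so $v^2$ is a factor of $v$ by (ii.) and induction, and the case $n=1$ applies.
\end{proof}

A \textit{factorization} of $a$ is a pair $P=(x,y)$ with $xy=a$. A \textit{transition} from $P$ to $Q=(x',y')$ is an element $t$ with $xt=x'$ and $y=ty'$. We write $t:P\to Q$. Equidivisibility says that between any two factorizations of an element there is a transition in some direction. The transitions $P\to P$ are the \textit{loops} at $P$, and they form a monoid $\Lambda(P)$.

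\begin{lemma}\label{trans}
\phantom{.}
\begin{itemize}
\item[i.] If $s,t:P\to Q$, then $s=lt$ or $t=ls$ for some $l\in\Lambda(P)$.
\item[ii.] Suppose $t:P\to Q$ and there is no transition $Q\to P$. Then $lt=t=tm$ for all $l\in\Lambda(P)$ and $m\in\Lambda(Q)$, and $t$ is the only transition $P\to Q$.
\item[iii.] If $l,m\in\Lambda(P)$, then $lm=m$ if and only if $ml=m$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $P=(x,y)$ and $Q=(x',y')$.

For (i.): From $xs=xt$ we get $l$ with $xl=x$ and, say, $s=lt$. Then $ly=lty'=sy'=y$.

For (ii.): Apply equidivisibility to $l^ny=ty'$. If $l^n=tz$ and $y'=zy$, then $z:Q\to P$. So $l^n$ is a prefix of $t$ for all $n$, and $lt=t$. Dually $tm=t$. Uniqueness follows from (i.).

For (iii.): Suppose $lm=m$, so that each $l^n$ is a prefix of $m$. By (i.), one of $l^n$ and $m$ is a suffix of the other. If $m$ is a suffix of $l^n$, they are equal. So each $l^n$ is a suffix of $m$, and $ml=m$. The converse is dual.
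\end{proof}

\begin{lemma}\label{ray}
For $c>0$, every embedding $\varphi:((c,\infty),+)\to M$ extends to an embedding of $\R_{>0}$.
\end{lemma}

\begin{proof}
Fix $r>0$. For $x,y>c$ let $P=(\varphi(x),\varphi(y+r))$ and $Q=(\varphi(x+r),\varphi(y))$. Suppose $s:Q\to P$. Then $\varphi(z)=\varphi(z+r)s$ for all $z>x+c$, so $\varphi(z)=\varphi(jr)\varphi(z)s^j$ for large $j$. Lemma \ref{L}.(i.) gives $\varphi(z)=\varphi(z+jr)$, a contradiction.

So there is a unique transition $t_r:P\to Q$. It remains a transition when $x$ and $y$ are increased by more than $c$, so it does not depend on them. By uniqueness, $t_rt_s=t_{r+s}$, and $t_r=\varphi(r)$ for $r>c$. The map $r\mapsto t_r$ is injective because $\varphi(x)t_r=\varphi(x+r)$.
\end{proof}

\section{Adjoining idempotent loops}\label{idem}

Say that $M$ has \textit{enough idempotents} if for every factorization $P$ and every $l\in\Lambda(P)$ there is an idempotent $e\in\Lambda(P)$ with $le=el=e$.

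\begin{theorem}\label{enough}
If $M$ is strict, then it embeds in a strict, equidivisible, archimedean monoid with enough idempotents.
\end{theorem}

We adjoin one idempotent at a time. Fix a factorization $(x_*,y_*)$ and a loop $u$ at it with $u^2\neq u$. The new element $e$ should be thought of as an infinite power of $u$ that is absorbed wherever $u$ is.

\subsection{Short elements}

Call $a\in M$ \textit{short} if some power of $u$ is not a factor of $a$. By Lemma \ref{L}, the short elements form a submonoid that contains $u$ and is closed under factors. Call $y$ \textit{left absorbing} if $uy=y$, and \textit{right absorbing} if $yu=y$. Such elements are not short. Since $M$ is archimedean:
\begin{itemize}
\item[$(*)$] An element that is prefix-comparable with every power of $u$ is either left absorbing, or short and a prefix of a power of $u$. This applies to every prefix of a left absorbing element.
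\end{itemize}
Define
\[
\Omega=\{s\text{ short}:sy_*=y_*\},\qquad \Omega^*=\{s\text{ short}:x_*s=x_*\},\qquad T=\Omega\cap\Omega^*.
\]

\begin{lemma}\label{short}
\phantom{.}
\begin{itemize}
\item[i.] If $s\in\Omega$ and $y$ is left absorbing, then $sy=y$.
\item[ii.] If $y$ and $sy$ are left absorbing, then $s\in\Omega$ or $s$ is left absorbing.
\item[iii.] If $t\in T$, then $u^n\in tT\cap Tt$ for all large $n$.
\item[iv.] If $s\in\Omega$ and $su\neq u$, then every power of $u$ is a prefix of a power of $s$.
\item[v.] If $s\in\Omega$, then $su\in T$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i.): By $(*)$, each $s^n$ is a prefix of a power of $u$, hence of $y$.

For (ii.): If $s$ is not left absorbing, it is short. Then each $su^j$ is a short prefix of $sy$, hence a prefix of a power of $u$. By induction so is each $s^n$. Thus $sy_*=y_*$.

For (iii.): Apply Lemma \ref{trans}.(i.) and its dual to the loops $t$ and $u^n$, where $u^n$ is not a factor of $t$.

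For (iv.): For $a,b\in\Omega$ write $a\preceq b$ if $b\in a\Omega$. Equidivisibility applied to $ay_*=by_*$ shows that this quasi-order is total. It is preserved by left multiplication. For $r,c\in\Omega$ we have $c\preceq rc$, since $rc\preceq c$ forces $rc=c$. So it is also preserved by right multiplication. The powers of $u$ are cofinal in $\Omega$.

Call $s\in\Omega$ \textit{null} if $su=u$. If $v$ is non-null, then some $v^n$ is not a prefix of $u$, so $u\preceq v^n$. This gives (iv.).

For (v.): Let $v$ and $n$ be as above. The powers of $v$ are cofinal, so $v$ is not idempotent, and $v^{m+1}\preceq v^m$ never holds. If $i$ is null, then $iv=v$. Otherwise $v\preceq i^m$ for some $m$, and then $u^2\preceq i^{mn}u=u$, which is impossible.

We claim that $abu=bau$ for all $a,b\in\Omega$.

\underline{Case (1.)}: Some non-null $v$ is not a product of two non-null elements. If $u\preceq v$, then $u$ has the same property, so we may assume $v\preceq u$. Given $a\in\Omega$, write $a=v^mr$ with $r\in\Omega$ and $m$ maximal. Then $v=rr'$ with $r,r'\in\Omega$, one of which is null. If $r$ is null, then $av=v^{m+1}$. If $r'$ is null, then $av=v^mrr'v=v^{m+2}$. So every element of $\Omega$ acts on $vM$ by left multiplication as a power of $v$ does. The claim follows.

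\underline{Case (2.)}: Every non-null element is a product of two non-null elements. The smaller factor $v$ of such a product $z$ satisfies $v^2\preceq z$. Repeating this, we find a non-null $v$ with $v^4\preceq z$. Now suppose, without loss of generality, that $ab=baz$ with $z\in\Omega$. If $z$ is non-null, take such a $v$, and take $m,k$ with $v^m\preceq a\preceq v^{m+1}$ and $v^k\preceq b\preceq v^{k+1}$. Then $v^{m+k+4}\preceq ab\preceq v^{m+k+2}$, a contradiction. So $z$ is null and the claim follows.

By the claim, $t=su$ commutes with $u$. Equidivisibility applied to $t^ju^m=u^mt^j$, with $m$ large, shows that $t^j$ is a suffix of $u^m$, hence of $x_*$. So $x_*t=x_*$.
\end{proof}

\subsection{The extension}

A \textit{word} is an expression $x_0ex_1\cdots ex_k$, where $e$ is a new symbol and the \textit{pieces} $x_i$ lie in $M$. Its \textit{length} is $k$. Words are multiplied by concatenation. To \textit{pad} a word is to replace occurrences of $e$ by expressions $tet'$ with $t,t'\in T$. Two words are \textit{equivalent} if they have a common padding. By Lemma \ref{short}.(iii.), this is a congruence. We allow three \textit{reductions}:
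\[
ey\to y\ \ (y\text{ left absorbing}),\qquad xe\to x\ \ (x\text{ right absorbing}),\qquad ete\to e\ \ (t\in T).
\]
A word is \textit{reduced} if no padding of it admits a reduction.

A reduction that applies to a word also applies to its paddings, with equivalent results, by Lemma \ref{short}.(i.). Two reductions of one word either commute or overlap in a subword $xey$, $etey$, $xete$ or $etet'e$. In the overlapping cases their results are equivalent. Since reductions decrease length, Newman's lemma \cite{Newman} (a terminating, locally confluent rewriting system has unique normal forms) shows that each word has a reduced form, unique up to equivalence.

Let $M_1$ be the monoid of words modulo equivalence and reductions. Write $|\alpha|$ for the length of the reduced form of $\alpha$. The elements of length $0$ form a copy of $M$. The element $e$ is an idempotent loop at $(x_*,y_*)$, and $ue=eu=e$. By Lemma \ref{short}.(v.), $se=e$ for all $s\in\Omega$.

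\begin{lemma}\label{prod}
Let $\alpha,\beta$ be reduced words. Let $z$ be the last piece of $\alpha$ and $z'$ the first piece of $\beta$. If $\alpha\beta$ is not reduced, then after padding one of the following holds:
\begin{itemize}
\item[a.] $\alpha=\alpha_0ez$, $z$ is short, and $zz'$ is left absorbing;
\item[b.] $\beta=z'e\beta_0$, $z'$ is short, and $zz'$ is right absorbing;
\item[c.] $\alpha=\alpha_0ez$, $\beta=z'e\beta_0$, and $zz'\in T$.
\end{itemize}
In each case a single reduction gives a reduced word.
\end{lemma}

\begin{proof}
Only the piece $zz'$ can allow a reduction. This gives the three cases, with shortness coming from $(*)$. The last assertion is clear in case (c.), and (b.) is dual to (a.).

In case (a.) the reduction creates a piece $xzz'$, where $x$ is the last piece of $\alpha_0$. Let $txzz't'$ be a padding of it. This is not short, so it is not in $T$. Suppose it follows an $e$ and is left absorbing. By Lemma \ref{short}.(ii.) and (v.), either $tx$ is left absorbing or $txu\in T$, so $\alpha$ was not reduced. Suppose it precedes an $e$ and is right absorbing. Its suffix $z't'$ is not right absorbing, since $\beta$ is reduced, so it is short. But then $zz'$ is short, a contradiction.
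\end{proof}

The lemma has three consequences that we use repeatedly.

First, $|\alpha\beta|\geq|\alpha|+|\beta|-1$.

Second, if $a\in M$ is a prefix of $\gamma\in M_1$, and $x_0$ is the first piece of a reduced form of $\gamma$, then $a$ is a prefix in $M$ of some $x_0u^m$. If $\gamma\in M$ we may take $m=0$. So the prefix relation of $M_1$ restricts to that of $M$, and dually for suffixes.

Third:
\begin{itemize}
\item[$(**)$] If $\alpha\notin M$ and $|\alpha^j|<j$ for some $j$, then $\alpha$ has a reduced form $xey$ such that $yx$ is left absorbing, right absorbing, or in $T$. In the last case $\alpha$ is idempotent.
\end{itemize}
Indeed, $|\alpha|\geq2$ gives $|\alpha^j|>j$, and if $|\alpha|=1$ and the word $\alpha\alpha$ is reduced, then $|\alpha^j|=j$.

\begin{proposition}
$M_1$ is equidivisible.
\end{proposition}

\begin{proof}
Fix $\gamma\in M_1$. Write a reduced form of it as $\lambda x\rho$, where $x=pq$ is one piece. This gives the factorization $[p,q]=(\lambda p,q\rho)$. If $q$ is left absorbing we also have $[pe,q]=(\lambda pe,q\rho)$, and if $p$ is right absorbing we have $[p,eq]=(\lambda p,eq\rho)$. When these exist, $e$ gives transitions
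\[
[p,eq]\to[p,q]\to[pe,q].
\]
Each occurrence of $e$ in the reduced form also gives a \textit{central} factorization $(\cdots e,\,e\cdots)$.

Every factorization $(\alpha,\beta)$ of $\gamma$ has transitions both to and from one of these. If $\alpha\beta$ is reduced, it equals $[z,z']$. In case (a.) of Lemma \ref{prod}, equidivisibility applied to $z\cdot z'=u^n\cdot zz'$, with $n$ large, gives $r$ with $zr=u^n$ and $z'=rzz'$. Then $r$ and $z$ are transitions to and from $(\alpha_0e,zz'\cdots)$, which has the form $[pe,q]$. Case (b.) is dual. In case (c.), $z'$ and $z$ are transitions to and from a central factorization.

So it suffices to compare the listed factorizations. Those belonging to a piece lie between the central factorizations on either side of it. We are left with two factorizations in the same piece. After padding, they arise from $pq=p'q'$, and by symmetry we may assume there is $s\in M$ with $ps=p'$ and $q=sq'$. Then $s:[p,q]\to[p',q']$. This settles every case except those in which the first factorization is $[pe,q]$ or the second is $[p',eq']$. These are dual, so suppose the first is $[pe,q]$. By $(*)$, $s$ is left absorbing or short.

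If $s$ is left absorbing, then $s:[pe,q]\to[p',q']$. If also $p'$ is right absorbing, then so is its non-short suffix $s$, and $s:[pe,q]\to[p',eq']$.

If $s$ is short, equidivisibility applied to $sq'=u^nq$ gives $r$ with $sr=u^n$ and $q'=rq$. Then $re:[p',q']\to[pe,q]$. If also $q'$ is left absorbing, then $s\in\Omega$ by Lemma \ref{short}.(ii.). So $se=e$ and $q=q'$, and $[p'e,q']=[pe,q]$.
\end{proof}

\begin{proposition}
$M_1$ is archimedean.
\end{proposition}

\begin{proof}
Suppose $\alpha^n$ is a prefix of $\gamma$ for all $n$. By duality it suffices to show $\alpha\gamma=\gamma$.

\underline{Case (1.)}: $\alpha\in M$. If $\gamma\in M$ we are done. Otherwise $\gamma$ has a reduced form $x_0e\cdots$, and it suffices to show $\alpha x_0e=x_0e$. Each $\alpha^n$ is a prefix of some $x_0u^m$. If one $m$ serves for all $n$, then $\alpha x_0u^m=x_0u^m$ and we are done. Suppose not. Then $x_0$ is a prefix of some $\alpha^n$, so $\alpha x_0$ is a prefix of some $x_0u^m$.

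Every $\alpha^n$ is a prefix of $x_0y_*$, so $\alpha x_0y_*=x_0y_*$. By equidivisibility, either $x_0=\alpha x_0r$, and then $\alpha x_0=x_0$, or $\alpha x_0=x_0r$ with $ry_*=y_*$. In the second case $r$ is not left absorbing. Otherwise every $x_0u^j$ would be a prefix of $\alpha x_0$, hence of $x_0u^m$, and this $m$ would serve for all $n$. So $r\in\Omega$ and $\alpha x_0e=x_0re=x_0e$.

\underline{Case (2.)}: $\alpha\notin M$. Since $|\alpha^n|\leq|\gamma|+1$, we may write $\alpha=xey$ as in $(**)$. Let $v=yx$. If $v\in T$, then $\alpha$ is idempotent and we are done. If $v$ is left absorbing, then $\alpha^{n+1}=(xy)^n\alpha$. So $xy\gamma=\gamma$ by Case (1.), and $\alpha\gamma=xevy\gamma=(xy)^2\gamma=\gamma$.

Suppose finally that $v$ is right absorbing. Then $v$ is not short. The word $xevy$ is reduced by Lemma \ref{prod}, so no $tv$ with $t\in T$ is left absorbing. As $\alpha^{n+1}=xev^ny$, we can write $\gamma=xez_n$ for each $n\geq1$, where $z_n$ is a reduced word having $v^n$ as a prefix. If $z'$ is the first piece of $z_n$, then $v$ is a prefix of some $z'u^m$. So $z'$ is not short, and by $(*)$ no $tz'$ is left absorbing. Hence $xez_n$ is reduced. By uniqueness of reduced forms, $tz_n=t'z_1$ for some $t,t'\in T$.

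By equidivisibility there is $r\in M_1$ with $t=t'r$ and $z_1=rz_n$, or $t'=tr$ and $z_n=rz_1$. Since $t$ and $t'$ are short, Lemma \ref{prod} gives $r\in M$. Thus $r\in\Omega^*$, and $ur\in T$. Moreover $uv$ and $urv$ are both prefixes of $uz_1$, or both of $uz_n$. So they are prefix-comparable.

We claim $ur=u$. By Lemma \ref{trans}.(i.), there is $s\in T$ with $u=sur$ or $ur=su$. The first gives the claim by Lemma \ref{L}.(i.). In the second case, $b=uv$ is prefix-comparable with $sb$. By Lemma \ref{L}.(i.), $b$ is then a prefix of $sb$, and so of every $s^jb$. If $su\neq u$, Lemma \ref{short}.(iv.) makes $b$ prefix-comparable with every power of $u$. This contradicts $(*)$, since $b$ is neither short nor left absorbing. The claim follows.

Thus $uz_n=uz_1$ for all $n$. So every $(uv)^n=uv^n$ is a prefix of $uz_1$, and $uvuz_1=uz_1$ by Case (1.). Therefore $\alpha\gamma=xevz_1=xe\,uvuz_1=xez_1=\gamma$.
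\end{proof}

\begin{lemma}\label{roots}
Suppose $\alpha\in M_1\setminus M$ is not idempotent.
\begin{itemize}
\item[i.] No element of $M$ has $\alpha^2$ as both a prefix and a suffix.
\item[ii.] If $|\alpha^j|<j$ for some $j$, then $\alpha=ab$ for some $a,b\in M_1$ with $ba\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i.): Otherwise Lemma \ref{prod} gives $\alpha=xey$ with $x$ and $y$ short, and $|\alpha^2|\leq1$. Then $\alpha$ is idempotent by $(**)$.

For (ii.): Write $\alpha=xey$ as in $(**)$. Either $(ey)x$ or $y(xe)$ equals $yx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{enough}]
Build a continuous well-ordered chain of monoids $M^\xi$, with $M^0=M$, applying the construction above at successor steps. Proceed in $\omega$ rounds. In each round, treat every factorization and non-idempotent loop at it that was present when the round began. By induction, the prefix and suffix relations of each term restrict to those of the earlier terms. So unions of the chain remain archimedean, and they are clearly equidivisible. The final union $M'$ has enough idempotents.

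Suppose $M'$ is not strict. Choose an embedding $\varphi:\R_{>0}\to M'$ and $r>0$ with $\varphi(r)\in M^\xi$, where $\xi$ is as small as possible over all such choices. For any $s$, the element $\varphi(s)^2$ is a prefix and a suffix of some $\varphi(nr)\in M^\xi$. By Lemma \ref{roots}.(i.), $\varphi(s)$ cannot first appear at a step after $\xi$. So $\varphi$ maps into $M^\xi$. As $M$ is strict, $\xi=\zeta+1$ for some $\zeta$, and no value of $\varphi$ lies in $M^\zeta$.

Let $j$ exceed the length of $\varphi(1)$ over $M^\zeta$, and let $c=1/j$. By Lemma \ref{roots}.(ii.), $\varphi(c)=ab$ with $ba\in M^\zeta$. Define $\psi(s)=b\varphi(s-c)a$ for $s>c$. This is a homomorphism, and it is injective because $a\psi(s)b=\varphi(s+c)$. By Lemma \ref{ray} it extends to an embedding of $\R_{>0}$ in $M'$. But $\psi(2c)=(ba)^2\in M^\zeta$, contradicting the choice of $\xi$.
\end{proof}

\section{Homogeneous systems of labeled chains}\label{homog}

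\begin{definition}
An \textit{$M$-chain} is a linear order with distinct first and last points, together with \textit{labels} $d(p,q)\in M$ for $p\leq q$, such that $d(p,q)d(q,r)=d(p,r)$, and $d(p,q)=1$ exactly when $p=q$. Isomorphisms of $M$-chains preserve labels. The label of an interval $[p,q]$ is $d(p,q)$.

A \textit{homogeneous system} is a disjoint union of $M$-chains such that:
\begin{itemize}
\item[i.] any two closed intervals with the same label are isomorphic;
\item[ii.] for all $x,y\neq1$ there are $p<q<r$ with $d(p,q)=x$ and $d(q,r)=y$.
\end{itemize}
\end{definition}

\begin{theorem}\label{exist}
If $M$ has enough idempotents, then it has a homogeneous system.
\end{theorem}

Assume for this section that $M$ has enough idempotents. An \textit{extension} of an $M$-chain $A$ is an $M$-chain containing $A$ and having the same endpoints.

Let $b$ be a new point in an extension of $A$. For $p<b<q$ with $p,q\in A$, let $\Lambda_{p,q}(b)$ be the monoid of loops at $(d(p,b),d(b,q))$. These monoids decrease as $[p,q]$ shrinks. Let $\Lambda_A(b)$ be their intersection. We call $b$ \textit{isolated} over $A$ if $\Lambda_A(b)=\Lambda_{p,q}(b)$ for some $p,q$. Every new point over a finite chain is isolated.

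\begin{lemma}\label{onemore}
Suppose $b$ is isolated over $A$, and $A\cup\{b,r\}$ is an extension with $b<r$. Then $b$ is isolated over $A\cup\{r\}$. If some point of $A$ lies in $(b,r]$, then $\Lambda_{A\cup\{r\}}(b)=\Lambda_A(b)$. Otherwise
\[
\Lambda_{A\cup\{r\}}(b)=\{l\in\Lambda_A(b):l\,d(b,r)=d(b,r)\}.
\]
\end{lemma}

\begin{proof}
The first case is clear. In the second, for all $p<b<q$ in $A$ we have $\Lambda_{p,r}(b)=\{l\in\Lambda_{p,q}(b):l\,d(b,r)=d(b,r)\}$.
\end{proof}

A \textit{zero} of a monoid is an element $e$ with $le=el=e$ for all $l$.

\begin{lemma}\label{onepoint}
Let $A\cup\{b\}$ and $A\cup\{b'\}$ be extensions by isolated points. Either they are isomorphic over $A$, or they have a common extension $A\cup\{b,b'\}$ with the following property: $\Lambda_{A\cup\{b'\}}(b)$ equals $\Lambda_A(b)$, or else the former has a zero and the latter does not; and likewise with $b$ and $b'$ exchanged.
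\end{lemma}

\begin{proof}
If a point $r\in A$ separates them, say $b<r<b'$, put $d(b,b')=d(b,r)d(r,b')$. So suppose they lie in the same cut of $A$. Choose $p_0,q_0\in A$ witnessing that both are isolated. Let $P$ and $Q$ be the factorizations of $d(p_0,q_0)$ given by $b$ and $b'$.

We claim that any $w:P\to Q$ is also a transition between the factorizations $P'=(x,y)$ and $Q'=(x',y')$ given by $b$ and $b'$ in any smaller interval of $A$ around them. We have $\Lambda(P')=\Lambda(P)$ and $\Lambda(Q')=\Lambda(Q)$. Let $s$ be a transition between $P'$ and $Q'$. It is also one between $P$ and $Q$.
\begin{itemize}
\item If $s:P'\to Q'$, then $w=ls$ or $s=lw$ with $l\in\Lambda(P')$, by Lemma \ref{trans}.(i.). So $xw=xs=x'$, and dually $wy'=y$.
\item If $s:Q'\to P'$, then $sw\in\Lambda(Q')$ and $ws\in\Lambda(P')$. So $xw=x'sw=x'$ and $wy'=wsy=y$.
\end{itemize}
This proves the claim. So if $w=1$ the two extensions are isomorphic, and otherwise setting $b<b'$ and $d(b,b')=w$ gives a common extension. By Lemma \ref{onemore} and its dual, the new loop monoids are
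\[
\{l\in\Lambda(P):lw=w\}\quad\text{and}\quad\{l\in\Lambda(Q):wl=w\}.
\]

It remains to choose $w$. If there are transitions in only one direction, say $P\to Q$, take the unique one. Neither monoid changes, by Lemma \ref{trans}.(ii.).

Otherwise take $t:P\to Q$ and $s:Q\to P$. By symmetry, assume that $\Lambda(P)$ has a zero if $\Lambda(Q)$ does. Choose an idempotent $e\in\Lambda(P)$ with $tse=ets=e$, taking the zero if there is one. Put $w=et$. Then $e'=set$ is an idempotent in $\Lambda(Q)$. Since $ws=e$, $sw=e'$ and $te'=w$, the new monoids are
\[
\{l\in\Lambda(P):le=e\}\quad\text{and}\quad\{l\in\Lambda(Q):e'l=e'\}.
\]
By Lemma \ref{trans}.(iii.), they have zeros $e$ and $e'$. If $\Lambda(P)$ has a zero, the first is all of $\Lambda(P)$. If $\Lambda(Q)$ has a zero $z$, then $e(tzs)=e$, so $z=e'z(st)=s(etzs)t=e'$. Then the second is all of $\Lambda(Q)$.
\end{proof}

An extension $B$ of $A$ is \textit{constructible} if $B\setminus A$ can be well-ordered so that each point is isolated over $A$ together with its predecessors. Constructibility is transitive and passes to unions of continuous well-ordered chains of constructible extensions. Isolation depends only on small intervals. So a constructible extension of $A$ restricts to one of each closed interval of $A$, and a constructible extension of such an interval induces one of $A$. By Lemma \ref{onemore} and its dual, if $B$ is constructible over $A$, then it is constructible over $A\cup F$ for every finite $F\subseteq B$.

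\begin{proposition}\label{amalg}
If $B$ and $B'$ are constructible over $A$, then they embed over $A$ in an $M$-chain that is constructible over each of them.
\end{proposition}

\begin{proof}
Let $(b_i)_{i<\kappa}$ and $(b'_j)_{j<\lambda}$ be the well-orderings. We define chains $D_{i,j}$ for $i\leq\kappa$ and $j\leq\lambda$, increasing and continuous in each index, starting from the given constructions $D_{i,0}$ and $D_{0,j}$. We require $D_{i+1,j}=D_{i,j}\cup\{b_i\}$ and $D_{i,j+1}=D_{i,j}\cup\{b'_j\}$, where each of $b_i,b'_j$ either belongs to $D_{i,j}$ or is isolated over it.

If one of the two points already belongs to $D_{i,j}$, there is no choice for $D_{i+1,j+1}$. Otherwise use Lemma \ref{onepoint}, identifying the points if they give isomorphic extensions. Lemma \ref{onemore} preserves the requirement at these steps.

Suppose $j$ is a limit and $b_i\notin D_{i,j}$. By Lemma \ref{onepoint} and induction, the loop monoid of $b_i$ over $D_{i,j'}$ changes at most once as $j'$ increases to $j$. A pair witnessing isolation after that change still witnesses it over the union $D_{i,j}$. Limit values of $i$ are symmetric. The chain $D_{\kappa,\lambda}$ is as required.
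\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Begin with a three-point chain with labels $x,y$ for each pair $x,y\neq1$. We enlarge these chains by constructible extensions, taking unions at limits. By the remarks above, every interval $[p,q]$ is at all times constructible over $\{p,q\}$.

A \textit{link} between closed intervals $I,I'$ is an isomorphism between subchains over which $I$ and $I'$ are respectively constructible. It remains a link when the chains are extended. To \textit{advance} a link, amalgamate $I$ and $I'$ over it by Proposition \ref{amalg}, and replace $I'$ by the amalgam. The embedding of the old $I$ in the amalgam is a link extending the given one. This holds even if $I$ and $I'$ overlap, because the new $I$ is constructible over the old one.

Now proceed in $\omega$ rounds. At the start of a round, give each as yet unlinked pair of intervals with equal labels the link matching their endpoints. Then advance every link, one at a time, once in each direction. After $\omega$ rounds every link has become an isomorphism of the two intervals.
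\end{proof}

\section{Colorings and rigidity}\label{rigid}

In this section $M$ is strict, and we fix a homogeneous system for $M$. A \textit{cut} is a partition of one of its chains into non-empty initial and final segments. The word \textit{point} always refers to an element of a chain. Write $p^-$ and $p^+$ for the cuts immediately before and after $p$. Two cuts are adjacent exactly when they have this form.

The cuts of each chain form a complete linear order, which we give the order topology. For $p<q$, the \textit{segment} $\langle p,q\rangle$ is the interval of cuts $[p^+,q^-]$, and its label is $d(p,q)$. Segments are compact and open, and they form a basis. We have
\[
\langle p,r\rangle=\langle p,q\rangle+\langle q,r\rangle\qquad(p<q<r).
\]

Let $\Gamma$ be the set of isomorphisms between closed intervals of the system. These act on points and on cuts. A \textit{copy} of a segment is its image under a map in $\Gamma$. The \textit{color} of a cut is its $\Gamma$-orbit.

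\begin{theorem}\label{rigidity}
If there is a color-preserving order isomorphism $f$ between two segments, then they have the same label.
\end{theorem}

Fix such an $f$ for the rest of the section.

\subsection{Good intervals}

\begin{lemma}\label{splice}
\phantom{.}
\begin{itemize}
\item[i.] If $p_0<p_1<\cdots<q$ and $d(p_n,p_{n+1})$ does not depend on $n$, then $d(p_0,q)=d(p_1,q)$.
\item[ii.] (Splicing) If $\gamma,\gamma'\in\Gamma$ agree at a cut $z$, then the map equal to $\gamma$ below $z$ and to $\gamma'$ above $z$ belongs to $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i.): Every power of $d(p_0,p_1)$ is a prefix of $d(p_1,q)$.

For (ii.): It suffices to check $d(\gamma p,\gamma'q)=d(p,q)$ for points $p$ below $z$ and $q$ above $z$ that are close to $z$. With $k=\gamma'^{-1}\gamma$, this says $d(kp,q)=d(p,q)$. The map $k$ fixes $z$. If $kp>p$, apply (i.) to the iterates of $p$ under $k$. If $kp<p$, apply it to the iterates of $kp$ under $k^{-1}$.
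\end{proof}

An interval of cuts $[z,z']$ in the domain of $f$ is \textit{good} if some $\gamma\in\Gamma$ is defined on it and agrees with $f$ at $z$ and $z'$. Otherwise it is \textit{bad}. To prove the theorem it suffices to show that the whole domain of $f$ is good.

Singletons are good, since $f$ preserves colors. An interval $[p^-,p^+]$ is good, since we can join at $p$ the maps witnessing this for $p^-$ and $p^+$. If $[z,z']$ and $[z',z'']$ are good, so is $[z,z'']$, by splicing.

A set of cuts is \textit{invariant} if it is closed and is a union of color classes. Both $f$ and $\Gamma$ preserve invariant sets. The closure of a color class is invariant.

\begin{lemma}\label{ends}
Let $Y$ be invariant, and let $z_0<z$ lie in the domain of $f$. Suppose $z$ is a limit of $Y$ from the left, and every interval with endpoints in $Y\cap[z_0,z)$ is good. Then $[y,z]$ is good for some $y\in Y\cap[z_0,z)$.
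\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ agree with $f$ at $z$. Then $g=\gamma^{-1}f$ is defined near $z$, fixes $z$, and preserves $Y$. Take $y\in Y$ below $z$ and sufficiently close to it. If $gy=y$, we are done.

Otherwise list $y$ and $gy$ as $y_0<y_1$. Let $y_0<y_1<y_2<\cdots$ be the iterates of $y_0$ under whichever of $g,g^{-1}$ sends $y_0$ to $y_1$, and let $z'\leq z$ be their supremum. By hypothesis there are $\delta_n\in\Gamma$ carrying $[y_n,y_{n+1}]$ onto $[y_{n+1},y_{n+2}]$. Let $h$ equal $\delta_0$ just below $y_0$, equal $\delta_n$ on $[y_n,y_{n+1}]$, and be the identity from $z'$ on.

By splicing, $h$ preserves labels of pairs of points below $z'$. Lemma \ref{splice}.(i.), applied to the $h$-orbit of a point between $y_0$ and $z'$, shows that it also preserves labels of pairs on opposite sides of $z'$. So $h\in\Gamma$. One of $\gamma h$ and $\gamma h^{-1}$ agrees with $f$ at $y$ and $z$.
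\end{proof}

\subsection{Reduction to a minimal invariant set}

Suppose toward a contradiction that some interval is bad. For invariant $Y$, a \textit{$Y$-component} of $[c,c']$ is a subinterval $[l,r]$ with $l<r$, with $l,r\in Y\cup\{c,c'\}$, and with $Y\cap(l,r)=\emptyset$.

\begin{lemma}\label{minbad}
There is a bad interval $J=[c,c']$ such that, for every invariant $Y$ meeting $(c,c')$, all $Y$-components of $J$ are good.
\end{lemma}

\begin{proof}
Suppose not. We construct a strictly decreasing sequence of bad intervals $J_i=[c_i,c_i']$ indexed by all ordinals, which is absurd. Let $J_{i+1}$ be a bad $Y_i$-component of $J_i$, where $Y_i$ meets $(c_i,c_i')$. At a limit $\lambda$, let $J_\lambda=[z,z']$ be the intersection. We must check that it is bad.

Suppose $\gamma$ witnesses that it is good. The domain of $\gamma$ is open, so it contains $J_i$ for all large $i<\lambda$. For such $i$, if $c_i<c_{i+1}<z$, then $c_{i+1}$ is the greatest element of $Y_i$ strictly below $z$. Both $\gamma$ and $f$ send it to the greatest element of $Y_i$ strictly below $fz$. For all large $i$, either $c_i=z$ or $c_i$ is a supremum of such cuts. So $\gamma c_i=fc_i$ for all large $i$, and dually $\gamma c_i'=fc_i'$. Then $J_i$ is good, a contradiction.
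\end{proof}

Fix such a $J$. Put $O=(c,c')$ and $O'=f[O]$. Since $J$ is bad, $O$ is non-empty.

\begin{lemma}
Among the invariant sets that meet $O$, there is a minimal one.
\end{lemma}

\begin{proof}
If a single compact interval in $O$ meets all these sets, this follows from Zorn's lemma. Suppose there is no such interval.

Fix $z_0\in O$. Let $\gamma\in\Gamma$ agree with $f$ at $c'$, and put $g=\gamma^{-1}f$. Choose $z_2\in[z_0,c')$ so that $g$ and $g^{-1}$ are defined on $(z_2,c']$ and map it into $(z_0,c']$. Choose $z_1\in(c,z_0]$ dually. Take an invariant $Y$ that meets $O$ and misses $[z_1,z_2]$. The $Y$-component $[l,r]$ containing $[z_1,z_2]$ is good.

If $r<c'$, then $gr$ and $g^{-1}r$ lie in $Y\cap(z_0,c']$. Both are therefore at least $r$, so $gr=r$. Thus $[r,c']$ is good, and dually $[c,l]$ is good. So $J$ is good, a contradiction.
\end{proof}

Fix such a minimal $Y$. By minimality, the color class of any cut in $Y\cap(O\cup O')$ is dense in $Y$. The theorem reduces to a local statement.

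\begin{proposition}\label{local}
Every $y\in Y\cap O$ has a neighborhood in which all intervals with endpoints in $Y$ are good.
\end{proposition}

Assume this for the moment. By compactness and the goodness of $Y$-components, all intervals with endpoints in $Y\cap O$ are good. Either $Y\cap O$ has a last element, which forms a $Y$-component with $c'$, or Lemma \ref{ends} applies at $c'$. The same holds dually at $c$. So $J$ is good, and this contradiction proves Theorem \ref{rigidity}.

We turn to the proof of the proposition. If some cut in $Y\cap O$ is isolated in $Y$, then by density all cuts in $Y\cap O$ have its color. They are then all isolated, and there is nothing to prove. So assume that no cut in $Y\cap(O\cup O')$ is isolated in $Y$.

Call a segment \textit{large} if it meets $Y$ and lies in $O$ or in $O'$. Call its label large as well. By homogeneity, every segment with a large label meets $Y$. The density of color classes gives:
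\begin{itemize}
\item[$(\dagger)$] If $y\in Y\cap(O\cup O')$, $V$ is large, and $n\geq1$, then some segment containing $y$ has $n$ disjoint copies in $V$.
\end{itemize}

\subsection{The splitting case}

Suppose some large label $t$ is a factor of every large label. By $(\dagger)$, $y$ lies in a segment $V\subseteq O$ such that the labels of $V$ and $f[V]$ are factors of $t$. Then the labels of any two large subsegments of $V$ or $f[V]$ are factors of each other.

Let $y_1<y_2$ lie in $Y\cap V$. Since $Y$-components are good, we may assume that $y_1$ is a limit of $Y$ from the right and $y_2$ is a limit from the left. Let $\gamma_i\in\Gamma$ agree with $f$ at $y_i$. Choose points $p_1<q_1<p_2<q_2$ between $y_1$ and $y_2$ so that each $\langle p_i,q_i\rangle$ is large and lies in the domain of $\gamma_i$, and so that $\gamma_1q_1<\gamma_2p_2$. Put
\[
s_i=d(p_i,q_i),\qquad a=d(p_1,q_2),\qquad b=d(\gamma_1p_1,\gamma_2q_2).
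\]
Both $a$ and $b$ have prefix $s_1$ and suffix $s_2$, and both are factors of $s_1$ and of $s_2$.

Write $a=s_1a'$ and $s_1=vaw$. Then $s_1=vs_1a'w$, so $s_1=s_1a'w=aw$ by Lemma \ref{L}.(i.). Thus $a$ is a prefix of $s_1$, hence of $b$. Dually $b$ is a suffix of $a$. So $a=b$.

By homogeneity, some map in $\Gamma$ carries $[p_1,q_2]$ onto $[\gamma_1p_1,\gamma_2q_2]$. Extending it by $\gamma_1$ on the left and $\gamma_2$ on the right shows that $[y_1,y_2]$ is good.

\subsection{The non-splitting case}

Suppose now that no large label is a factor of every large label. We construct a length function and show that $f$ preserves it. All segments below lie in $O$ or in $O'$.

For a large label $t$, let $N_t(V)$ be the supremum of the sizes of families of disjoint subsegments of $V$ labeled $t$. This number is $\Gamma$-invariant, it vanishes when $V$ misses $Y$, and
\[
N_t(V_1)+N_t(V_2)\leq N_t(V_1+V_2)\leq N_t(V_1)+N_t(V_2)+1.
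\]
Given $V$ and a large $V_0$, compactness and $(\dagger)$ express $V$ as a sum of some number $m$ of segments, each of which misses $Y$ or has a copy in $V_0$. Hence
\begin{equation}\label{count}
N_t(V)\leq m\,(N_t(V_0)+1)\quad\text{for every large }t.
\end{equation}
For each $t$ we can choose $V_0$ with $N_t(V_0)=0$. So $N_t(V)$ is always finite.

Fix a large segment $W$. By $(\dagger)$ there are large labels $t_n$ with $N_{t_n}(W)\geq n$. Along a non-principal ultrafilter, define
\[
\mu(V)=\lim_n N_{t_n}(V)/N_{t_n}(W).
\]
Then $\mu$ is additive and $\Gamma$-invariant. By \eqref{count} it is finite, and it is positive exactly on the large segments. By $(\dagger)$, every cut has neighborhoods on which $\mu$ is arbitrarily small.

So there is a continuous non-decreasing function $\xi:O\to\R$ that agrees on adjacent cuts and satisfies $\xi(q^-)-\xi(p^+)=\mu\langle p,q\rangle$. Its range is an interval. For $z<z'$, we have $\xi(z)=\xi(z')$ exactly when $Y$ misses $(z,z')$. Define $\xi':O'\to\R$ in the same way.

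A fiber of $\xi$ contains at most two cuts of $Y$. If it contains two, then only the first is a limit of $Y$ from the left, so their colors differ. The same holds for $\xi'$. Thus:
\begin{itemize}
\item[$(\ddagger)$] A cut of $Y$ in $O$, or in $O'$, is determined by its color and its value under $\xi$, or $\xi'$.
\end{itemize}
Since $f$ preserves $Y$, it induces an increasing bijection between the ranges of $\xi$ and $\xi'$. Write this as $x\mapsto x+\delta(x)$, where $\delta$ is continuous.

\begin{lemma}
The function $\delta$ is constant.
\end{lemma}

\begin{proof}
Suppose not. For $x$ interior to the range of $\xi$, the fiber over $x$ is a singleton or a $Y$-component, so it is good. Let $\gamma_x$ witness this, restricted so that it maps a segment in $O$ to a segment in $O'$. Its domain contains $\xi^{-1}(I)$ for an open interval $I\ni x$ with rational endpoints. On its domain, $\xi'\gamma_x=\xi+\delta(x)$.

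As $\delta$ takes uncountably many values, there is an uncountable set $D$ on which $\delta$ is injective and for which one interval $I$ works. Some point of $D$ is a limit of other points of $D$. After adding constants to $\xi$ and $\xi'$, we may assume this point is $0$ and $\delta(0)=0$. Fix $\rho>0$ with $(-5\rho,5\rho)\subseteq I$.

A \textit{translation by $s$ over} an open real interval $K$ is a map $k\in\Gamma$ that sends $\xi^{-1}(K)$ into $O$ and satisfies $\xi k=\xi+s$ there. For $x$ near $0$, the map $\gamma_0^{-1}\gamma_x$ is a translation by $\delta(x)$ over some neighborhood of $x$. If also $x\in D$, it is a translation over $(-4\rho,4\rho)$. This has two consequences.
\begin{itemize}
\item[a.] There are translations over $(-4\rho,4\rho)$ by arbitrarily small non-zero amounts.
\item[b.] There is $\sigma\in(0,\rho/4)$ such that for every $s\in(0,\sigma]$ there is a translation by $s$ over some non-empty open interval $K_s\subseteq(-\rho/2,\rho/2)$.
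\end{itemize}
For (b.) we use the intermediate value theorem for $\delta$, inverting translations if necessary.

Fix $s\in(0,\sigma]$. Take a translation from (a.) by an amount smaller in absolute value than the length of $K_s$, and conjugate the translation from (b.) by its powers. This gives translations by $s$ over finitely many overlapping intervals that cover $(-\rho,\rho)$. By $(\ddagger)$ they agree on $Y$ over the overlaps. Splicing them gives a translation $k_s$ by $s$ over $(-\rho,\rho)$.

Fix a point $p$ with $|\xi(p^+)|<\rho/4$, and put $v_s=d(p,k_sp)$. These elements are distinct, by homogeneity, since $\mu\langle p,k_sp\rangle=s$. Suppose $s+s'\leq\sigma$. Then
\[
v_sv_{s'}=d(p,k_sp)\,d(k_sp,k_sk_{s'}p)=d(p,k_sk_{s'}p).
\]
The map $k=k_sk_{s'}k_{s+s'}^{-1}$ is a translation by $0$ over $(-\rho/2,\rho/2)$. By $(\ddagger)$ it fixes a cut between $p$ and $q=k_{s+s'}p$. Splicing it with the identity gives $d(p,kq)=d(p,q)$. That is, $v_sv_{s'}=v_{s+s'}$.

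So the rule $v_s=(v_{s/n})^n$, for $n$ large, extends $s\mapsto v_s$ to a homomorphism $\R_{>0}\to M$. Suppose $v_s=v_{s'}$ with $s<s'$. For large $n$, the element $(v_{s/n})^{n+1}$ is then a prefix of $(v_{s/n})^n$. Lemma \ref{L}.(iii.) gives $v_{2s/n}=v_{s/n}$, which is false. So the homomorphism is injective, contradicting the strictness of $M$.
\end{proof}

Finally, given $y\in Y\cap O$, take $\gamma\in\Gamma$ agreeing with $f$ at $y$ and mapping a segment in $O$ to a segment in $O'$. The functions $\xi'\gamma-\xi$ and $\xi'f-\xi$ are constant on the domain of $\gamma$, and they agree at $y$. By $(\ddagger)$, $\gamma$ agrees with $f$ on every cut of $Y$ in its domain. This completes the proof of Proposition \ref{local}, and with it the proof of Theorem \ref{rigidity}. \qed

\section{Representing semigroups in $(LO,+)$}\label{final}

We use the following theorem of Tarski, which holds in $LO$ and in every ordinal algebra \cite[1.44]{Tarski}; see also \cite[Section 12.2]{EP}. If every finite multiple of $A$ is an initial summand of $X$, then so is $A+A+\cdots$, and consequently $A+X\cong X$. The dual statement also holds. Thus these monoids are archimedean.

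\begin{proof}[Proof of Theorem \ref{main}]
Suppose $S$ is representable. Then it embeds in the monoid $M$ of order types of cardinality at most $\kappa$, for some infinite $\kappa$. This monoid is equidivisible because any two cuts in a linear order are comparable. It is archimedean by Tarski's theorem.

If $M$ were not strict, $\R_{>0}$ would embed in a semigroup of the form in Theorem \ref{EPthm}. No positive real absorbs another, so the image would lie in the positive cone of a single proper subgroup of $\R$. This is impossible, since an additive map $\R_{>0}\to\R_{>0}$ is increasing, hence linear, hence onto.

Conversely, let $M$ be strict, equidivisible and archimedean. It suffices to represent $M$. By Theorems \ref{enough} and \ref{exist}, we may assume $M$ has a homogeneous system. For $a\neq1$, let $X_a$ be a segment labeled $a$, colored as in Section \ref{rigid}. Let $X_1=\emptyset$. By homogeneity, the colored order type of $X_a$ depends only on $a$, and $X_{ab}\cong X_a+X_b$ as colored orders. By Theorem \ref{rigidity}, these types are pairwise distinct.

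It remains to remove the colors. Assign distinct ordinals $\alpha_i\geq2$ to the colors $i$. Let $\iota(a)$ be obtained from $X_a$ by replacing each element of color $i$ with $\mathbb{Q}+\alpha_i+\mathbb{Q}$. Then $\iota(ab)\cong\iota(a)+\iota(b)$. The inserted ordinals are exactly the maximal well-ordered intervals of $\iota(a)$ with more than one element. So an isomorphism $\iota(a)\to\iota(b)$ induces a color-preserving isomorphism $X_a\to X_b$, and $a=b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intrinsic}]
A monoid that embeds as a semigroup in a strict archimedean monoid is itself strict and archimedean. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $S$ be a subsemigroup of an equidivisible archimedean monoid, with $|S|<2^{\aleph_0}$. Close $S\cup\{1\}$ under products and under a choice of witnesses for equidivisibility. The result is an equidivisible archimedean monoid of cardinality at most $|S|+\aleph_0$. It is strict because it has fewer elements than $\R_{>0}$. So $S$ is representable.

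The additive monoid of an ordinal algebra is equidivisible by the directed refinement postulate \cite[1.1.III]{Tarski}, applied to sums of two terms. It is archimedean by Tarski's theorem. A counterexample to a universal sentence lies in a finitely generated subsemigroup, and so yields a counterexample in $LO$.
\end{proof}

\end{document}
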